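\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Noise and the number of constraints\\ on unmeasurable correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The correlations between $m$ yes/no observables $A_i$ and any number of
yes/no observables $B_y$ are classically representable exactly when the
ranges allowed by the $B_y$ for the \textit{unmeasurable correlations} of
the $A_i$ have a common point. If they have none, two of them already
conflict for $m=2$, while as many as $2^m-m$ may be needed in general. We
determine how many are needed when the failure of classical
representability \textit{survives a fraction $\varepsilon$ of white noise}.
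A number $O(m/\varepsilon^2)$ always suffices. Quantum mechanics requires
that many, up to a constant factor, for small $\varepsilon$ bounded below by
a fixed inverse power of $m$. For all small $\varepsilon$ the answer is
$\min\{2^m,m/\varepsilon^2\}$, up to a power of $\log(1/\varepsilon)$. If
white noise is replaced by losses, the number remains exponential in $m$ even
at a constant loss rate.
\end{abstract}

\newpage
\section*{Introduction and results}

A violation of Bell inequalities \cite{Bell} means that the predictions of
Quantum Mechanics (QM) for an experiment cannot be collected in a single
probability space \cite{Fine}, \cite{Pit}. Budroni and Morchio \cite{BM2}
located the obstruction, for two pairs of yes/no observables $A_1,A_2$ and
$B_1,B_2$. Each subsystem $\{A_1,A_2,B_y\}$ has classical models, which
assign a range of values to the \textit{unmeasurable correlation}
$\langle A_1A_2\rangle$. A Bell inequality is violated exactly when the two
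ranges are disjoint.

With $m$ observables $A_i$ the ranges become convex sets, and classical
representability is still equivalent to the existence of a common point
\cite{Pironio}. However, the conflict need no longer be visible in two
choices of $B$. Zambrini Cruzeiro and Gisin \cite{ZG} recently proved that
$2^m-m$ choices always suffice and that this number is optimal for
non-signalling predictions; the upper bound is also in Ref.~\cite{SR}. The
same number is attained by QM; see Refs.~\cite{Schmidt}, \cite{YQ} and the
works quoted there. These papers also treat larger numbers of outcomes.

Such results count the choices needed to detect \textit{every} violation,
however small. They leave open whether exponentially many choices can be
indispensable for a violation which tolerates a given amount of noise. This
is the question answered in the present paper.

Consider predictions which have no classical representation even after being
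mixed with a fraction $\varepsilon$ of white noise. Let $h(m,\varepsilon)$ be
the number of choices of $B$ needed, in the worst case, to exhibit a conflict
between the ranges given by the original predictions. Our result,
Proposition~\ref{prop:main}, is that for all $\varepsilon$ below an absolute
constant
\[
 h(m,\varepsilon)\ \approx\ \min\{\,2^m,\ m/\varepsilon^2\,\}\ .
\]
The relation holds \textit{up to constant factors} when
$\varepsilon\geq m^{-\alpha}$, for any fixed $\alpha$, and up to a fixed
power of $\min\{m,\log(1/\varepsilon)\}$ in all cases. The upper bound holds
for all non-signalling predictions and \textit{the lower bounds are realized
in QM}. At any fixed small noise level, the exponential number of
Ref.~\cite{ZG} is therefore replaced by a linear one, and the transition
between the two regimes ends at $\varepsilon=2^{-m/2}$, up to powers of $m$.

In Sect.~\ref{sec:ext} the problem is formulated and the upper bound is
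derived. It is a short consequence of the sparsification theorem of Reis and
Rothvoss \cite{RR}. The idea of reducing the number of settings of a Bell
inequality through embeddings in $\ell_1$ is due to Junge, Oikhberg and
Palazuelos \cite{JOP}.

Most of the work concerns the lower bounds. It is not enough to find a Bell
inequality which is hard to sparsify: every small subsystem must satisfy
\textit{all} Bell inequalities, and therefore classical models have to be
constructed for all of them. In Sect.~\ref{sec:cond} we introduce QM
predictions for which this task reduces to adjusting \textit{one conditional
unmeasurable correlation} for each choice of $B$.

The reduction is applied in Sect.~\ref{sec:many} to a model with many pairs
of observables, which gives the order $m/\varepsilon^2$, and in
Sect.~\ref{sec:single} to a model with a single pair, which covers
exponentially small noise. Sect.~\ref{sec:loss} shows that the kind of noise
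matters: more than $2^{m-2}$ choices may be needed for a violation which
survives the loss of $29\%$ of the detections on one side.

\section{\label{sec:ext}Extensions of predictions and noise}

The experimental setting consists of observables $A_1,\dots,A_m$, $m\geq2$,
and of a finite family of observables $B_y$, $y\in Y$, all with values
$\pm1$. The contexts are the pairs $\{A_i,B_y\}$. A \textit{set of
predictions} $P$ is a collection of values $\langle A_i\rangle$,
$\langle B_y\rangle$, $\langle A_iB_y\rangle$ defining a probability on each
context; such sets are exactly the non-signalling ones.

For $T\subset Y$, the \textit{subsystem} $T$ consists of all the $A_i$ and of
the $B_y$ with $y\in T$. It is called \textit{classical} if a probability on
its observables reproduces the corresponding predictions. $P$ is called
classical if $Y$ is.

A subsystem with a single $B_y$ is described by a tree graph and is always
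classical \cite{BM1}, \cite{BM2}. The \textit{range} $R_y$ is the convex set
of the probabilities on $\{-1,1\}^m$ which its classical models induce on
$A_1,\dots,A_m$. A point of $R_y$ assigns a value to all the unmeasurable
correlations $\langle A_iA_j\rangle$, $\langle A_iA_jA_k\rangle,\dots$

\begin{prop}[\cite{Fine}, \cite{BM2}, \cite{Pironio}]\label{prop:ranges}
A subsystem $T$ is classical if and only if the ranges $R_y$, $y\in T$, have
a common point.
\end{prop}

Given a common point, one takes the $B_y$ independent conditionally on the
$A_i$; the converse is immediate. Since the $\langle A_i\rangle$ are fixed,
the ranges lie in an affine space of dimension $2^m-m-1$. By Helly's theorem,
non classical predictions have a non classical subsystem with at most $2^m-m$
choices \cite{ZG}.

We also need the usual dual description.

\begin{prop}\label{prop:dual}
A subsystem $T$ is not classical if and only if there are affine functions
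$\ell_0$ and $\ell_y$, $y\in T$, on $\mathbb{R}^m$ such that
\begin{equation}\label{eq:valid}
 \sum_{y\in T}|\ell_y(a)|\leq \ell_0(a)\qquad\text{for all }a\in\{-1,1\}^m
\end{equation}
and
$\sum_{y\in T}\langle \ell_y(A)B_y\rangle>\langle\ell_0(A)\rangle$.
\end{prop}

In fact, classical predictions form the convex hull of the deterministic
assignments $(a,b)$, and any other point is separated from it by an affine
function. On deterministic assignments such a function has the form
$\sum_y\ell_y(a)b_y-\ell_0(a)$. It is non positive on all of them exactly
when eq.~(\ref{eq:valid}) holds.

Mixing $P$ with a fraction $\varepsilon$ of independent, uniformly random
outcomes gives predictions $P_\varepsilon$, in which all mean values and
correlations are multiplied by $1-\varepsilon$. We define $h(m,\varepsilon)$
as the least positive integer $k$ with the following property:
\textit{for all $Y$ and $P$, if $P_\varepsilon$ is not classical, then $P$
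has a non classical subsystem with at most $k$ choices of $B$}. Restricting
to predictions $P$ given by QM defines $h_Q(m,\varepsilon)\leq
h(m,\varepsilon)$.

Both functions are non increasing in $\varepsilon$, by convexity. They are
non decreasing in $m$, since observables with independent random outcomes can
always be added.

\begin{prop}\label{prop:main}
There are absolute constants $C,c>0$ and $0<\varepsilon_0\leq1/2$ such that,
for all $m\geq2$:
\begin{itemize}
\item[$i)$] for $0<\varepsilon<1$,
\[ h(m,\varepsilon)\leq\min\{\,2^m-m,\ C\,m/\varepsilon^2\,\}\ ; \]
\item[$ii)$] for $\alpha>0$ and $m^{-\alpha}\leq\varepsilon\leq\varepsilon_0$,
\[ h_Q(m,\varepsilon)\geq c_\alpha\, m/\varepsilon^2\ , \]
with $c_\alpha>0$ depending only on $\alpha$;
\item[$iii)$] for $0<\varepsilon\leq\varepsilon_0$ and
$\lambda=\min\{m,\log_2(1/\varepsilon)\}$,
\[ h_Q(m,\varepsilon)\geq c\,\lambda^{-9}\min\{\,2^m,\ m/\varepsilon^2\,\}\ . \]
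\end{itemize}
\end{prop}

In particular, for every fixed $\beta>0$,
\begin{equation}\label{eq:exponent}
 \lim_{m\to\infty}\frac1m\log_2 h_Q(m,2^{-\beta m})
 =\lim_{m\to\infty}\frac1m\log_2 h(m,2^{-\beta m})=\min\{1,2\beta\}\ .
\end{equation}

The proof of $i)$ uses the following result, which removes a logarithmic
factor from a theorem of Talagrand \cite{Tal}.

\begin{prop}[\cite{RR}, Theorem 1]\label{prop:RR}
Given finitely many linear forms $f_y$ on $\mathbb{R}^n$ and
$0<\theta\leq1$, there are weights $w_y\geq0$, of which at most
$O(n/\theta^2)$ are different from zero, such that for all $x$
\[
 (1-\theta)\sum_y|f_y(x)|\leq\sum_y w_y|f_y(x)|\leq(1+\theta)\sum_y|f_y(x)|\ .
\]
\end{prop}

Assume that $P_\varepsilon$ is not classical and take the functions
$\ell_0,\ell_y$ given for it by Proposition~\ref{prop:dual}. With expectations
referring to $P$, let $v_y=\langle\ell_y(A)B_y\rangle$ and
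$v_0=\langle\ell_0(A)\rangle$. The violation by $P_\varepsilon$ reads
\[
 (1-\varepsilon)\sum_y v_y>(1-\varepsilon)v_0+\varepsilon\,\ell_0(0)\ .
\]
Changing the sign of some $\ell_y$, we may assume $v_y\geq0$. The function
$\ell_0$ is non negative on $[-1,1]^m$ and satisfies
$\ell_0(a)+\ell_0(-a)=2\ell_0(0)$. Therefore $0\leq v_0\leq2\ell_0(0)$ and
\begin{equation}\label{eq:margin}
 \sum_y v_y>(1+\varepsilon/2)\,v_0\ .
\end{equation}
Apply Proposition~\ref{prop:RR}, with $\theta=\varepsilon/5$, to the forms on
$\mathbb{R}^{m+2}$ whose coefficients are the $m+1$ coefficients of $\ell_y$
followed by $v_y$. At the points $(1,a,0)$ it gives
\[
 \sum_y w_y|\ell_y(a)|\leq(1+\theta)\,\ell_0(a)\ .
\]
At the point $(0,0,1)$ it gives, by eq.~(\ref{eq:margin}),
\[
 \sum_y w_yv_y>(1-\theta)(1+\varepsilon/2)\,v_0\geq(1+\theta)\,v_0\ .
\]
By Proposition~\ref{prop:dual}, the subsystem $\{y:w_y\neq0\}$ of $P$ is not
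classical, and it has $O(m/\varepsilon^2)$ choices. Together with the Helly
bound, this proves $i)$.

\section{\label{sec:cond}Explicit constraints on a conditional correlation}

In this Section we describe the predictions used for both lower bounds. The
use of a choice of $B$ to constrain the correlation between two of the $A_i$
comes from Ref.~\cite{BM2} and from the triangular elimination of
Ref.~\cite{AIIS}. Here the constraint is made conditional on a third group of
observables, so that many different constraints can act on the same pair.

Let $r\geq2$ be even and $\gamma=2^{-r}\binom{r}{r/2}$. For a sum
$L=u_1+\dots+u_r$ of independent uniform signs, we recall that
\begin{equation}\label{eq:gamma}
 \Pr(L=0)=\gamma\ ,\quad \E\,[u_1\sgn L]=\gamma\ ,\quad \E|L|=r\gamma\ ,\quad
 \frac1{2r}\leq\gamma^2\leq\frac2{\pi r}\ ,
\end{equation}
with $\sgn0=0$. Moreover, for any even integer $L$ and $e,f=\pm1$,
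\begin{equation}\label{eq:abs}
 |L+e+f|=|L|+(e+f)\sgn L+(1+ef)\,\one[L=0]\ .
\end{equation}
A sum of $r+2$ independent uniform signs has therefore mean modulus
$(r+1)\gamma$.

Divide the $A_i$ into two groups, denoted by $U$ and $W$. Each of $N$ choices
$y$ is specified by a signed sum $L_y$ of $r$ distinct $U$ observables, two
distinct observables $W_{i(y)}$, $W_{j(y)}$, and two signs
$\sigma_y,\sigma'_y$. Let
\begin{equation}\label{eq:ell}
 \ell_y=L_y+\sigma_yW_{i(y)}+\sigma'_yW_{j(y)}\ .
\end{equation}
For $0<\delta\leq1/2$, the predictions $P^\delta$ are defined as follows. All
mean values vanish. The correlation of $B_y$ with each of the $r$ signed
terms of $L_y$ is $\gamma$, and
\begin{equation}\label{eq:target}
 \langle\sigma_yW_{i(y)}B_y\rangle=\langle\sigma'_yW_{j(y)}B_y\rangle
 =\gamma\,\frac{1+\delta}{2}\ .
\end{equation}
All the other correlations $\langle A_iB_y\rangle$ vanish.

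\begin{prop}\label{prop:cond}
The predictions $P^\delta$ have the following properties.
\begin{itemize}
\item[$i)$] They are given by projective measurements on a finite dimensional
maximally entangled state.
\item[$ii)$] $P^\delta_\varepsilon$ is not classical for
$\varepsilon\leq\delta/(4r)$, provided that
\begin{equation}\label{eq:flat}
 \sum_y|\ell_y(a)|\leq N\gamma\,(r+1+\delta/2)
 \qquad\text{for all }a\in\{-1,1\}^m\ .
\end{equation}
\item[$iii)$] A subsystem $T$ is classical if there are random variables
$x_l\in[-1,1]$, one for each $W_l$, defined jointly with a uniformly
distributed assignment $u$ of the $U$ observables, such that
\begin{equation}\label{eq:cond}
 \sigma_y\sigma'_y\,\E\big[x_{i(y)}x_{j(y)}\one[L_y(u)=0]\big]\geq9\gamma\delta
 \qquad\text{for all }y\in T\ .
\end{equation}
\end{itemize}
\end{prop}

For $i)$ we use Tsirelson's construction \cite{Tsi}. The vector
$c_y=(\langle A_iB_y\rangle)_i$ satisfies
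\[
 |c_y|^2=r\gamma^2+\gamma^2(1+\delta)^2/2\leq2/\pi+9/32<1\ .
\]
Complete it to a unit vector in $\mathbb{R}^{m+1}$ and take anticommuting
Hermitian matrices $\Gamma_1,\dots,\Gamma_{m+1}$ with square $1$; they are
traceless. On the maximally entangled state, the observables
$A_i=\Gamma_i\otimes1$ and $B_y=1\otimes\sum_ic_{y,i}\Gamma_i^{T}$ give
$P^\delta$.

Concerning $ii)$, the predictions $P^\delta_\varepsilon$ give
\[
 \sum_y\langle\ell_yB_y\rangle=(1-\varepsilon)N\gamma\,(r+1+\delta)\ .
\]
Since $r+1+\delta<2r$, this exceeds the right hand side of
eq.~(\ref{eq:flat}) for $\varepsilon\leq\delta/(4r)$, and
Proposition~\ref{prop:dual} applies.

In order to derive $iii)$ we construct a classical model. Draw $(u,x)$ and an
independent uniform sign $\eta$. Set $U=u$ and, conditionally on
$(u,x,\eta)$, take the $W_l$ independent with means $\eta x_l/3$. All the
$\langle A_i\rangle$ then vanish.

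Fix $y\in T$, write $e=\sigma_yW_{i(y)}$, $f=\sigma'_yW_{j(y)}$, and let
$\mu,\mu'\in[-1/3,1/3]$ be their conditional means. Define
\begin{equation}\label{eq:response}
 b=e\quad\text{if }e=f\ ,\qquad
 b=-\frac{\mu+\mu'}{(1+e\mu)(1+f\mu')}\quad\text{if }e\neq f\ .
\end{equation}
Then $|b|\leq1$. In fact, for $(e,f)=(1,-1)$ this amounts to
$1-2\mu'-\mu\mu'\geq0$ and $1+2\mu-\mu\mu'\geq0$, and the other case is
symmetric.

The outcome $(e,f)$ has conditional probability $(1+e\mu)(1+f\mu')/4$. Each
of the two outcomes with $e\neq f$ contributes therefore $-(\mu+\mu')/4$ to
the conditional mean of $b$. It follows that
\begin{equation}\label{eq:cancel}
 \E[b\,|\,u,x,\eta]=0\ ,\qquad
 \E[eb\,|\,u,x,\eta]=\E[fb\,|\,u,x,\eta]=\frac{1+\mu\mu'}{2}\ .
\end{equation}
If $L_y(u)\neq0$, set $B_y=\sgn L_y(u)$. If $L_y(u)=0$, let $B_y$ be a random
sign with mean $\theta_yb$, where $\theta_y\in[0,1]$ is a constant to be
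fixed.

By eq.~(\ref{eq:cancel}), the mean of $B_y$ conditional on $(u,x,\eta)$ is
$\sgn L_y(u)$ in both cases. This gives $\langle B_y\rangle=0$ and, by
eq.~(\ref{eq:gamma}), the required correlations with all the $U$ observables.
For $l\neq i(y),j(y)$, conditional independence and the average over $\eta$
give
\[
 \langle W_lB_y\rangle=\tfrac13\,\E[\eta\,x_l\sgn L_y(u)]=0\ .
\]
The same average removes the contribution of $L_y(u)\neq0$ to
$\langle eB_y\rangle$ and $\langle fB_y\rangle$, so that
\[
 \langle eB_y\rangle=\langle fB_y\rangle=\frac{\theta_y}{2}
 \Big(\gamma+\frac{\sigma_y\sigma'_y}{9}\,
 \E\big[x_{i(y)}x_{j(y)}\one[L_y(u)=0]\big]\Big)\ .
\]
By eq.~(\ref{eq:cond}), $\theta_y$ can be chosen to reproduce
eq.~(\ref{eq:target}). This proves $iii)$.

Thus, for the choice $y$, it is enough to produce a small bias in the
unmeasurable correlation between $W_{i(y)}$ and $W_{j(y)}$,
\textit{conditional on} $L_y=0$. It remains to find families of such
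constraints which can be met on every small subsystem, while
eq.~(\ref{eq:flat}) holds for the whole system.

We shall repeatedly use the bounded differences inequality \cite{McD}. If a
function $F$ of independent random variables changes by at most $c_i$ when
only the $i$-th variable is changed, then for $t>0$
\begin{equation}\label{eq:McD}
 \Pr(F\geq\E F+t)\leq\exp\Big(-2t^2\Big/\sum_ic_i^2\Big)\ .
\end{equation}

\section{\label{sec:many}A model with many pairs}

In the first model the choices of $B$ are the links of a graph on the $W$
observables. In a small subsystem, each constraint can be taken care of by
one of the two ends of its link, with at most $d$ constraints for each
observable. A bias of order $d^{-1/2}$ can then be given to all of them, as
in the analysis of bounded degree constraint problems in Ref.~\cite{Barak}.

\begin{prop}\label{prop:many}
Let $m\geq16$, $r\geq2$ even, $q=\lfloor m/(2r)\rfloor$ and
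$d=\lfloor(128\,r\varepsilon)^{-2}\rfloor$. If
\begin{equation}\label{eq:hyp}
 2^d\geq2^{22}r^2\qquad\text{and}\qquad q^r\geq(2m/\varepsilon^2)^3\ ,
\end{equation}
then $h_Q(m,\varepsilon)>2^{-36}\,m/(r^4\varepsilon^2)$.
\end{prop}

Set
\[
 n=\lfloor m/4\rfloor\geq m/5\ ,\qquad \delta=\frac1{32\sqrt d}\ ,\qquad
 N=2^{15}r^2md\leq\frac{2m}{\varepsilon^2}\ .
\]
The $U$ observables form $r$ blocks of $q$ elements, and each $L_y$ will
contain one observable from each block. Among the $W$ observables we select
two disjoint sets of $n$ elements, the first containing the $i(y)$ and the
second the $j(y)$. This is possible since $qr+2n\leq m$. We will show that:
\begin{itemize}
\item[$i)$] the observables appearing in the $L_y$ can be chosen so that, for
any signs in the $L_y$ and any $\beta\in\mathbb{R}^N$ of Euclidean norm at
most $1/\sqrt3$, some function $g(u)\in[-1,1]$ satisfies
\begin{equation}\label{eq:prescribe}
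 \E\big[g(u)\one[L_y(u)=0]\big]=\gamma\beta_y\qquad\text{for all }y\ ;
\end{equation}
\item[$ii)$] the links $(i(y),j(y))$, with repetitions allowed, can be chosen
so that, whenever $|T|\leq2^{-21}md/r^2$, each $y\in T$ can be assigned to
one of its two ends, no observable receiving more than $d$ links;
\item[$iii)$] the signs can be chosen so that eq.~(\ref{eq:flat}) holds.
\end{itemize}

To derive $i)$, associate to each selection of one observable per block the
product $\chi(u)$ of their values. There are $q^r$ such products. Take a
maximal family $\mathcal S$ of them in which no four distinct members
multiply to $1$. Every product outside $\mathcal S$ equals the product of
three members, so that
\[
 N^3\leq q^r\leq|\mathcal S|+\binom{|\mathcal S|}{3}\leq|\mathcal S|^3\ .
\]
We can therefore give a different $\chi_y\in\mathcal S$ to each choice $y$,
and build $L_y$ on its factors.

We now use a standard property of such families \cite{Rudin}. For
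$F=\sum_yc_y\chi_y$, only terms whose indices are equal in pairs contribute
to $\E F^4$. Hence $\E F^2=|c|^2$, $\E F^4\leq3|c|^4$ and, by H\"older's
inequality,
\[
 \E|F|\geq\frac{(\E F^2)^{3/2}}{(\E F^4)^{1/2}}\geq\frac{|c|}{\sqrt3}\ .
\]
The left hand side, as a function of $c$, is the support function of the
compact convex set of the vectors $(\E[g\chi_y])_y$ with $|g|\leq1$. This set
contains therefore the ball of radius $1/\sqrt3$.

For $\zeta\in\{-1,1\}^r$, let $\zeta u$ be obtained by multiplying the $p$-th
block of $u$ by $\zeta_p$. Replace $g$ by
$2^{-r}\sum_\zeta\zeta_1\cdots\zeta_r\,g(\zeta u)$. This preserves the bound
$|g|\leq1$ and all the $\E[g\chi_y]$, and makes $g$ orthogonal to every
monomial which misses a block.

In the expansion of $\one[L_y=0]$ in monomials, only $\chi_y$ meets all the
blocks. On the event $L_y=0$, $\chi_y$ has a constant value $\kappa_y=\pm1$,
so that its coefficient is $\kappa_y\gamma$. Thus
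$\E[g\one[L_y=0]]=\kappa_y\gamma\,\E[g\chi_y]$, and prescribing
$\E[g\chi_y]=\kappa_y\beta_y$ gives eq.~(\ref{eq:prescribe}).

For $ii)$, draw the $N$ links independently and uniformly. A link has both
ends in a given set of $v$ observables with probability at most
$v^2/(4n^2)$. Let $\Lambda=2^{17}r^2$, so that $\Lambda\geq eN/(4nd)$. For
$1\leq v\leq n/(2\Lambda)$, the probability that some set of $v$ observables
contains at least $vd$ links is at most
\[
 \binom{2n}{v}\binom{N}{vd}\Big(\frac{v^2}{4n^2}\Big)^{vd}
 \leq\Big[\frac{2en}{v}\Big(\frac{\Lambda v}{n}\Big)^{d}\Big]^v
 \leq\big[4e\Lambda\,2^{-d}\big]^v\leq(e/8)^v\ ,
\]
by the first of eqs.~(\ref{eq:hyp}). The sum over $v\geq1$ is less than $1$,
and we fix a graph for which none of these events occurs.

Let $|T|\leq2^{-21}md/r^2\leq dn/(2\Lambda)$. If a non empty $T'\subset T$
touched $v<|T'|/d$ observables, we would have $v<n/(2\Lambda)$ and more than
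$vd$ links among them, which is excluded. Hall's marriage theorem, applied
with $d$ copies of each observable, gives the required assignment.

For $iii)$, draw the $(r+2)N$ signs in the $\ell_y$ independently and
uniformly. For fixed $a$, the sum $\sum_y|\ell_y(a)|$ has mean
$N\gamma(r+1)$, and it changes by at most $2$ when one sign is changed. By
eq.~(\ref{eq:McD}) and $r+2\leq2r$, it exceeds its mean by $2\sqrt{rmN}$ or
more with probability at most $e^{-m}$. Since $2^me^{-m}<1$, some choice of
signs avoids this for all $a$. Finally, $\gamma^2\geq1/(2r)$ gives
\[
 (N\gamma\delta/2)^2\geq N\,\frac{2^{15}r^2md}{2^{13}rd}=4rmN\ ,
\]
and eq.~(\ref{eq:flat}) follows.

We can now prove Proposition~\ref{prop:many}. By the definition of $d$,
$\varepsilon\leq\delta/(4r)$. Proposition~\ref{prop:cond} shows that
$P^\delta$ is given by QM and that $P^\delta_\varepsilon$ is not classical.

Take $T$ and an assignment as in $ii)$. For each of the $2n$ observables
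$W_l$, apply $i)$ with $\beta_y=18\,\delta\,\sigma_y\sigma'_y$ if $y\in T$ is
assigned to $W_l$, and $\beta_y=0$ otherwise. This is allowed, since
$|\beta|\leq18\,\delta\sqrt d=9/16<1/\sqrt3$, and it defines a function
$g_l$.

With probability $1/2$, independently of $u$, set $x_l=g_l(u)$ on the first
set and $x_l=1$ on the second; otherwise, interchange the roles of the two
sets. For the unused $W_l$, set $x_l=0$. Every $y\in T$ is assigned to
exactly one of its ends, so that the left hand side of eq.~(\ref{eq:cond})
equals $9\gamma\delta$.

All subsystems with at most $2^{-21}md/r^2$ choices are therefore classical.
Since $d\geq2^{-15}(r\varepsilon)^{-2}$, Proposition~\ref{prop:many} follows.

\medskip
It remains to choose $r$. Let $t=\log_2(1/\varepsilon)$, and assume that $m$
is large and $1\leq t\leq m/50$. The second of eqs.~(\ref{eq:hyp}) reads
$r\log_2q\geq3+3\log_2m+6t$.

If $t\leq\sqrt m$, take the least even $r\geq8+12\,t/\log_2m$. Then
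$r\leq\sqrt m/4$, so that $q\geq\sqrt m$ and $r\log_2q\geq4\log_2m+6t$. If
$t>\sqrt m$, take the least even $r\geq7t$. Then $r\leq m/4$, so that
$q\geq2$ and $r\log_2q\geq\sqrt m+6t$.

In both cases the second of eqs.~(\ref{eq:hyp}) holds and $r\leq22\,t$. Hence
$d\geq(2816\,t\,2^{-t})^{-2}-1$, and the first of eqs.~(\ref{eq:hyp}) holds
as soon as $\varepsilon$ is below an absolute constant $\varepsilon_0$. We
obtain, for large $m$,
\begin{equation}\label{eq:log4}
 h_Q(m,\varepsilon)\geq\frac{c\,m}{\varepsilon^2\log_2^4(1/\varepsilon)}
 \qquad\text{for }2^{-m/50}\leq\varepsilon\leq\varepsilon_0\ .
\end{equation}

If $\varepsilon\geq m^{-\alpha}$ and $m$ is large in terms of $\alpha$, the
first case applies with $r\leq10+12\alpha$. This gives
Proposition~\ref{prop:main}, $ii)$. The finitely many remaining values of $m$
are absorbed in $c_\alpha$, since for them $m/\varepsilon^2$ is bounded and
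$h_Q\geq1$.

\section{\label{sec:single}A model with a single pair}

The above model does not reach $\varepsilon=2^{-m/2}$, because it uses only a
small part of the possible conditions $L_y=0$. We now use all of them, on a
single pair $W_1,W_2$.

\begin{prop}\label{prop:single}
For every even $r\geq20$,
\[ h_Q(r+2,\,2^{-r/2})>2^{r-69}\,r^{-8}\ . \]
\end{prop}

There are $r$ observables $U_p$, and the choices of $B$ are labelled by the
$N=2^{r-1}$ vectors $s\in\{-1,1\}^r$ with $s_1=1$. We take
\[
 L_s=\sum_ps_pU_p\ ,\qquad i(s)=1\ ,\quad j(s)=2\ ,\qquad
 \gamma\delta=8\sqrt{r/N}\ .
\]
By eq.~(\ref{eq:gamma}), $8r/\sqrt N\leq\delta\leq8\sqrt2\,r/\sqrt N\leq1/2$;
in particular $\delta/(4r)\geq2^{-r/2}$. Let
$\varphi(u)=\one[\sum_pu_p=0]$, so that $\one[L_s(u)=0]=\varphi(su)$, with
the product $su$ taken componentwise. We will show that:
\begin{itemize}
\item[$i)$] there is an even real function $\psi$ on $\{-1,1\}^r$ with
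\begin{equation}\label{eq:biorth}
 \E[\varphi(su)\,\psi(s'u)]=\one[s=s']\ ,\qquad(\E\,\psi^4)^{1/4}\leq3r\ ;
\end{equation}
\item[$ii)$] the signs $\sigma_s,\sigma'_s$ can be chosen so that
eq.~(\ref{eq:flat}) holds and, with $\tau_s=\sigma_s\sigma'_s$, every vector
$c$ with non negative entries, at most $k$ of them different from zero,
satisfies
\begin{equation}\label{eq:L1}
 \sum_sc_s\leq3\cdot2^9\,r^{3/2}(Nk)^{1/4}\;
 \E\Big|\sum_sc_s\tau_s\varphi(su)\Big|\ .
\end{equation}
\end{itemize}

For $i)$ we invert $\varphi$ by Fourier analysis on the cube; the analogous
kernel $|\sum_ps_pu_p|$ was analyzed in this way by Li, Wang and Woodruff
\cite{LWW}. Let $\nu=r/2$ and $\chi_I=\prod_{p\in I}u_p$. When
$\sum_pu_p=0$, we have $\prod_p(1+zu_p)=(1-z^2)^\nu$. By permutation symmetry,
the coefficient $\hat\varphi_I=\E[\varphi\chi_I]$ vanishes for odd $|I|$,
while for $|I|=2j$
\[
 \hat\varphi_I=(-1)^j\gamma\binom{\nu}{j}\Big/\binom{2\nu}{2j}
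 =(-1)^j\,\frac{\Gamma(j+\frac12)\,\Gamma(\nu-j+\frac12)}{\pi\,\nu!}\ .
\]
Define
\[
 \psi=\frac1N\sum_{|I|\ \mathrm{even}}\frac{\chi_I}{\hat\varphi_I}\ .
\]
Then $\E[\varphi(su)\psi(s'u)]=N^{-1}\sum_{|I|\ \mathrm{even}}\chi_I(ss')$.
This is $1$ for $s'=\pm s$ and $0$ otherwise, which gives the first of
eqs.~(\ref{eq:biorth}).

Cauchy's beta integral (\cite{DLMF}, eq.~5.12.5),
\[
 \int_{-\pi/2}^{\pi/2}(\cos\theta)^{\nu-1}e^{i(2j-\nu)\theta}\,d\theta
 =\frac{\pi\,(\nu-1)!}{2^{\nu-1}\,\Gamma(j+\frac12)\,\Gamma(\nu-j+\frac12)}\ ,
\]
allows us to sum over $I$:
\[
 \psi(u)=\frac{\nu}{2^{\nu+1}}\sum_{\pm}\int_{-\pi/2}^{\pi/2}
 (\cos\theta)^{\nu-1}e^{-i\nu\theta}\prod_{p=1}^r(1\pm ie^{i\theta}u_p)\,d\theta\ .
\]
Since $\E|1\pm ie^{i\theta}u_p|^4=4(1+\sin^2\theta)$, each of the two products
has $L^4$ norm $2^\nu(1+\sin^2\theta)^{\nu/2}$. Minkowski's inequality gives
\[
 (\E\,\psi^4)^{1/4}\leq\nu\int_{-\pi/2}^{\pi/2}
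 (1-\sin^4\theta)^{(\nu-1)/2}(1+\sin^2\theta)^{1/2}\,d\theta
 \leq\sqrt2\,\pi\nu\leq3r\ ,
\]
which completes the proof of $i)$.

To derive $ii)$, draw all the $\sigma_s,\sigma'_s$ independently and
uniformly. Consider first eq.~(\ref{eq:flat}). For any fixed $u$, the vectors
$su$ run over one representative of each pair of opposite points of the cube.
Therefore $\sum_s(|L_s|+\one[L_s=0])=N\gamma(r+1)$.

By eq.~(\ref{eq:abs}), the remaining part of $\sum_s|\ell_s(a)|$ is a sum of
$N$ independent terms, with mean zero and values in $[-2,2]$. By
eq.~(\ref{eq:McD}), it exceeds $N\gamma\delta/2=4\sqrt{rN}$ with probability
at most $e^{-2r}$. Thus eq.~(\ref{eq:flat}) fails with probability at most
$2^{r+2}e^{-2r}<1/2$.

For eq.~(\ref{eq:L1}) we use Maurey's empirical approximation \cite{Pisier},
at all scales as in Ref.~\cite{RV}. Let $Z\subset\mathbb{R}^N$ be the set of
the vectors $\pm(\psi(su))_s$, $u\in\{-1,1\}^r$. Since $\psi$ is even,
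$|Z|\leq2^r$, and by eq.~(\ref{eq:biorth}) every $z\in Z$ satisfies
\[
 \|z\|_4=\Big(\sum_sz_s^4\Big)^{1/4}\leq D\equiv3rN^{1/4}\ .
\]
Let $M\geq1$ be an integer with $j=16rM\leq N$. For each average $\bar z$ of
$M$ elements of $Z$, repetitions allowed, fix in advance a set $J(\bar z)$ of
$j$ indices on which $|\bar z_s|$ is largest. We require that, for all such
$M$ and $\bar z$,
\begin{equation}\label{eq:mismatch}
 \tau_s\bar z_s\leq0\qquad\text{for at least $j/4$ indices }s\in J(\bar z)\ .
\end{equation}
The $\tau_s$ are independent uniform signs. By eq.~(\ref{eq:McD}), the
requirement fails for a given $\bar z$ with probability at most
$e^{-j/8}=e^{-2rM}$. The total probability of failure is at most
$\sum_{M\geq1}(2e^{-2})^{rM}<1/2$. We can therefore fix signs satisfying both
eq.~(\ref{eq:flat}) and eq.~(\ref{eq:mismatch}).

Now let $c\neq0$ be as in $ii)$, and set $v_s=c_s\tau_s$ and
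$F(u)=\sum_sv_s\varphi(su)$. By eq.~(\ref{eq:biorth}),
$v_s=\E[F(u)\psi(su)]$ for all $s$. In particular $F\neq0$, and we may
normalize $\E|F|=1$. Then $v$ is the mean of a random element $z$ of $Z$, and
$\|v\|_4\leq D$.

For the average $\bar z$ of $M$ independent copies of $z$, the expansion of
the fourth moment gives
\[
 \E\|\bar z-v\|_4^4\leq\frac3{M^2}\sum_s\E(z_s-v_s)^4\leq\frac{48D^4}{M^2}\ .
\]
Some $\bar z$ satisfies therefore $\|\bar z-v\|_4\leq\Delta\equiv3D/\sqrt M$.

Since $\tau_sv_s\geq0$ for \textit{all} $s$, we have
$|\bar z_s|\leq|\bar z_s-v_s|$ on the indices in eq.~(\ref{eq:mismatch}).
Hence the smallest $|\bar z_s|$ on $J(\bar z)$ is at most
$\sqrt2\,\Delta j^{-1/4}$, and fewer than $j$ entries of $\bar z$ exceed this
value in modulus. Moreover, fewer than $j$ entries of $\bar z-v$ exceed
$\Delta j^{-1/4}$ in modulus.

Denote by $c^*_1\geq c^*_2\geq\dots$ the entries of $c$ in decreasing order.
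We have shown that, if $j$ is a positive multiple of $16r$ and $2j\leq N$,
\[
 c^*_{2j}\leq3\Delta j^{-1/4}=36\,D\sqrt r\,j^{-3/4}\ .
\]
For $32r\leq l\leq N$, use the largest such $j$ with $2j\leq l$, which
satisfies $j\geq l/4$. For $l<32r$, use $c^*_l\leq Dl^{-1/4}$. In both cases
\[
 c^*_l\leq2^7D\sqrt r\,l^{-3/4}\ .
\]
Since $\sum_{l\leq k}l^{-3/4}\leq4k^{1/4}$, eq.~(\ref{eq:L1}) follows.

We can now prove Proposition~\ref{prop:single}. By
Proposition~\ref{prop:cond}, $P^\delta$ is given by QM and remains non
classical at noise $2^{-r/2}$. Let $T$ be a subsystem with
$1\leq k\leq2^{-68}N/r^8$ choices. By the minimax theorem, with $c$ ranging
over the probability vectors on $T$, and by eq.~(\ref{eq:L1}),
\begin{align*}
 \max_{|g|\leq1}\ \min_{s\in T}\ \tau_s\E[g(u)\varphi(su)]
 &=\min_c\ \E\Big|\sum_{s\in T}c_s\tau_s\varphi(su)\Big|\\
 &\geq\frac{1}{3\cdot2^9\,r^{3/2}(Nk)^{1/4}}
 \geq\frac{2^8}{3}\sqrt{\frac rN}>9\gamma\delta\ .
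\end{align*}
For a maximizing $g$, the variables $x_1=g(u)$, $x_2=1$ satisfy
eq.~(\ref{eq:cond}). Thus $T$ is classical, and
Proposition~\ref{prop:single} is proven.

\medskip
Proposition~\ref{prop:main}, $iii)$ now follows. Bounded values of $m$ are
absorbed in the constant $c$, and for $\varepsilon\geq2^{-m/50}$ the statement
is implied by eq.~(\ref{eq:log4}).

For $\varepsilon<2^{-m/50}$ and large $m$, let $r$ be the largest even integer
not exceeding $\min\{m-2,\,2\log_2(1/\varepsilon)\}$. Then $r\geq20$,
$\varepsilon\leq2^{-r/2}$ and $2^r\geq\frac18\min\{2^m,\varepsilon^{-2}\}$.
Monotonicity and Proposition~\ref{prop:single} give
\[
 h_Q(m,\varepsilon)\geq2^{-72}m^{-8}\min\{2^m,\varepsilon^{-2}\}
 \geq2^{-72}m^{-9}\min\{2^m,m/\varepsilon^2\}\ .
\]
Since $\lambda\geq m/50$ in this range, the proof of
Proposition~\ref{prop:main} is complete.

\section{\label{sec:loss}The case of losses}

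White noise acts on both outcomes of $B_y$. Consider instead a detector with
efficiency $\eta$, which turns the answer ``yes'' ($B_y=1$) into ``no'' with
probability $1-\eta$. An elementary example shows that
Proposition~\ref{prop:main}, $i)$ has no analogue in this case.

\begin{prop}\label{prop:loss}
For every $m\geq2$ there are QM predictions, obtained from two qubits and
shared randomness, which remain non classical for all $\eta>1/\sqrt2$, while
at $\eta=1$ all their subsystems with at most $2^{m-2}$ choices are classical.
\end{prop}

The source selects uniformly a pair $i<j$ and values for the other $m-2$
observables $A_l$, and sends this information to both sides, together with
two qubits in the state $(|00\rangle+|11\rangle)/\sqrt2$. The observables
$A_i$ and $A_j$ are the Pauli matrices $\sigma_x$ and $\sigma_z$ of the first
qubit.

The choices of $B$ are labelled by $v\in\{-1,1\}^m$. If $v$ agrees with the
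$m-2$ selected values, $B_v$ is measured as
$(v_i\sigma_x+v_j\sigma_z)/\sqrt2$ on the second qubit; otherwise $B_v=-1$.
With $\Pi_v=(1+B_v)/2$ and $\rho=1-(2-\sqrt2)/m$, the predictions are
\begin{equation}\label{eq:losspred}
 \langle A_l\rangle=0\ ,\qquad\langle\Pi_v\rangle=2^{1-m}\ ,\qquad
 \langle A_l\Pi_v\rangle=2^{1-m}\rho\,v_l\ .
\end{equation}
The function $v\cdot a-m+2$ equals $2$ for $v=a$ and is non positive for the
other $v$. All classical models satisfy therefore
\[
 \sum_v\langle(v\cdot A-m+2)\,\Pi_v\rangle\leq2\ .
\]
At efficiency $\eta$, eqs.~(\ref{eq:losspred}) give $2\sqrt2\,\eta$ for the
left hand side.

On the other hand, let $|T|\leq2^{m-2}$. For each $v\in T$ introduce two
events of probability $2^{1-m}$, all disjoint. In the first, only $B_v$
answers yes, and the $A_l$ are independent with means $\rho v_l$. In the
second, all the $B$ answer no and the means are $-\rho v_l$. With the
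remaining probability, all the $B$ answer no and the $A_l$ are uniform. This
model reproduces eqs.~(\ref{eq:losspred}) on $T$.

\section{\label{sec:concl}Conclusions}

For two observables $A_1,A_2$, a violation of Bell inequalities is a
disagreement between two choices of $B$ about one unmeasurable correlation.
For $m$ observables there are exponentially many such correlations, and the
disagreement can be shared among exponentially many choices.

We have shown how far this sharing is limited by noise. A violation which
survives white noise $\varepsilon$ is already present, for the noiseless
predictions, among $O(m/\varepsilon^2)$ choices. Equivalently, some subsystem
with $k$ choices has the critical visibility of the whole experiment up to a
relative error $O(\sqrt{m/k})$, for $k$ larger than a constant times $m$. In
particular, predictions for which all $2^m-m$ choices are indispensable can
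only tolerate white noise $O(\sqrt m\,2^{-m/2})$.

No better limitation follows from assuming QM, apart from the constant and
logarithmic factors in Proposition~\ref{prop:main}. The order
$m/\varepsilon^2$ is exact for inverse polynomial noise, and
eq.~(\ref{eq:exponent}) gives the exact exponent for exponentially small
noise. In both models, each choice of $B$ is accommodated by a small change
in one conditional unmeasurable correlation, and only a large number of such
changes is inconsistent.

Some questions remain open. The powers of the logarithm have not been
optimized, and we do not know whether such a factor is really present when
$\varepsilon$ is smaller than every inverse power of $m$. The models of
Sects.~\ref{sec:many} and \ref{sec:single} are obtained by a probabilistic
argument and use Hilbert spaces of dimension exponential in $m$. The
corresponding problem at fixed dimension, or with more than two outcomes, has
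not been treated.

Approximate versions of Helly's theorem, with errors measured in a fixed
norm, have been applied to other consistency problems of quantum theory in
Ref.~\cite{Ivanov}. A description of the ranges $R_y$ through zonotopes,
suited to the analysis of given measurements, is developed in Ref.~\cite{SR}.

\end{document}
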